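\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\Hi{\mathcal{H}^s_\infty}
\newcommand\Hu{\mathcal{H}^s_1}
\newcommand\DL{\mathrm{DL}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}

\title[Spectral multipliers on lamplighter groups]{Three sharp thresholds for spectral multipliers on lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
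Let $\cL$ be the Laplacian on the Diestel--Leader Cayley graph of the lamplighter group $\Z_q\wr\Z$. We prove that $\cL$ satisfies a multiplier theorem of Mihlin--H\"ormander type, although the group has exponential growth, and we determine the sharp orders of smoothness. The order is $1/2$ for boundedness on all $\ell^p$ with $1<p<\infty$, it is $3/2$ for the weak type $(1,1)$, and it is $5/2$ for boundedness on $\ell^1$. In Euclidean spaces these three orders coincide.

We also obtain finitely presented groups of exponential growth with a Cayley graph whose Laplacian has a differentiable functional calculus on $\ell^1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the functional calculus of the Laplacian on certain finitely generated groups of exponential growth. We show that finitely many derivatives of a multiplier suffice to control the corresponding operator. The number of derivatives required turns out to depend on the type of estimate, in a way that has no Euclidean counterpart.

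Let $\cL$ be a nonnegative self-adjoint operator on an $L^2$ space. Fix a nonzero function $\varphi\in C_c^\infty(0,\infty)$, denote by $H^s$ the $L^2$ Sobolev space on $\R$, and set
\[
\|F\|_{\Hi}=\sup_{r>0}\|\varphi\,F(r\,\cdot)\|_{H^s},\qquad
\|F\|_{\Hu}=\int_0^\infty\|\varphi\,F(r\,\cdot)\|_{H^s}\,\frac{\mathrm{d}r}{r}.
\]
Another choice of $\varphi$ gives equivalent norms, and the second norm dominates the first. Three thresholds are attached to $\cL$:
\begin{enumerate}
\item $\varsigma_-$, the infimum of the $s$ such that $\|F(\cL)\|_{p\to p}\le C_p\|F\|_{\Hi}$ for all $F$ and all $p\in(1,\infty)$;
\item $\varsigma$, the infimum of the $s$ such that the weak type $(1,1)$ norm of $F(\cL)$ is at most $C\|F\|_{\Hi}$ for all $F$;
\item $\varsigma_+$, the infimum of the $s$ such that $\|F(\cL)\|_{1\to1}\le C\|F\|_{\Hu}$ for all $F$.
\end{enumerate}
For the Laplacian on $\R^n$ all three equal $n/2$, the order in H\"ormander's theorem \cite{Ho}. Variants of these indices are studied on stratified groups in \cite{MM}.

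G.~Alexopoulos \cite{A} proved a Mihlin--H\"ormander theorem for random walks on discrete groups of polynomial growth. At the other extreme, on a nonamenable group $0$ belongs to the $\ell^1$ spectrum of the Laplacian but not to its $\ell^2$ spectrum, so there is no differentiable calculus on $\ell^1$. For amenable groups of exponential growth, the known results concern Lie groups. W.~Hebisch \cite{He} and M.~Cowling, S.~Giulini, A.~Hulanicki and G.~Mauceri \cite{CGHM} discovered Laplacians with a differentiable calculus on Iwasawa $AN$ groups. M.~Christ and D.~M\"uller \cite{CM} found a solvable group and a sub-Laplacian whose multipliers must extend holomorphically.

It is natural to ask whether the first behaviour can occur on a \emph{finitely generated} group of exponential growth. We know of no earlier example, nor of one of intermediate growth. The closest results are those of Hebisch and T.~Steger \cite{HS} and of A.~Martini, F.~Santagati, A.~Tabacco and M.~Vallarino \cite{MSTV}. They deal with trees carrying a flow measure, which are discrete models of the nonunimodular group $ax+b$. There the order $s>3/2$ suffices for all three estimates and is sharp for $L^1$ bounds. In \cite[Section~1.3]{MSTV} it is pointed out that the usual method, which rests on $L^1$ estimates of dyadic pieces, cannot decide whether the weak type and $L^p$ bounds need as much smoothness as the $L^1$ bounds.

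We answer the question in the affirmative and compute all three thresholds. Let $q\ge2$, and let $\cL$ be the Laplacian on the Diestel--Leader Cayley graph of the lamplighter group $\Z_q\wr\Z$. Our main result, Corollary~\ref{c:main}, is that
\[
\varsigma_-=\tfrac12,\qquad \varsigma=\tfrac32,\qquad \varsigma_+=\tfrac52 .
\]
The sufficiency of these orders is proved in Theorems~\ref{t:lp}, \ref{t:weak} and~\ref{t:l1}. Thus $\cL$ behaves like a Laplacian in dimension one, three or five, according to the estimate considered. The same effect is visible on the Schr\"odinger group (Theorem~\ref{t:schr}): for $t\ge1$,
\[
\|e^{it\cL}\|_{1\to1}\asymp t^{5/2},\qquad \|e^{it\cL}\|_{p\to p}\asymp t^{|1/p-1/2|}\quad(1<p<\infty).
\]
Lamplighter groups are not finitely presented. In Theorem~\ref{t:DL} we obtain a differentiable calculus on horocyclic products of any number of trees, and hence on some finitely presented groups of exponential growth. For three or more trees we do not claim that the orders are sharp.

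These results are properties of a particular operator rather than of the whole group algebra. Indeed, $\Z_q\wr\Z$ contains a free semigroup, so by a theorem of J.~Jenkins \cite{J} some self-adjoint elements of $\ell^1(\Z_q\wr\Z)$ have nonreal spectrum.

Our starting point is the known $\ell^2$ theory. The spectrum of $\cL$ was computed by R.~Grigorchuk and A.~\.Zuk \cite{GZ} for $q=2$. By the work of W.~Dicks and T.~Schick \cite{DS}, $\cL$ splits into Dirichlet Laplacians on finite intervals; see also \cite{BW,LNW}, and \cite{Re} for the related analysis of the heat kernel. The projections in this splitting are martingale differences in two parameters, the two endpoints of the interval. On $\ell^p$ Burkholder's inequality disposes of both parameters, whereas on $\ell^1$ each of them costs one derivative. The most delicate step is to show that for the weak type exactly one of the two comes for free, and that this gain survives summation over all frequency scales.

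\medskip

Section~\ref{s:prel} describes the splitting and reduces the problem to dyadic multipliers. Sections~\ref{s:l1}, \ref{s:weak} and~\ref{s:lp} contain the $\ell^1$, weak type and $\ell^p$ estimates. Horocyclic products are treated in Section~\ref{s:DL}, and the lower bounds in Section~\ref{s:sharp}.

\medskip

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on fixed data such as $q$, $s$, $p$ and the cutoff functions, and $X\asymp Y$ if also $Y\lesssim X$. Discrete sets carry the counting measure, and $\|f\|_{1,\infty}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|$. The letters $R$ and $T$ always denote elements of $\{1,2,4,\dots\}$.

\section{The Laplacian on the lamplighter group}\label{s:prel}

\subsection{Reduction to intervals}
Place a lamp with values in $\Z_q$ on each edge of $\Z$, and let $\Omega$ be the set of finitely supported configurations of lamps. We identify $G=\Z_q\wr\Z$ with $\Omega\times\Z$. Two points $(\eta,y)$ and $(\eta',y')$ are neighbours if $|y-y'|=1$ and $\eta=\eta'$ off the edge $\{y,y'\}$. This is a Cayley graph of $G$ of degree $2q$, isomorphic to the Diestel--Leader graph \cite{BW}. Let $P$ be the average over neighbours and $\cL=I-P$.

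For a function $f$ on $G$ write $f_y=f(\cdot,y)$. For integers $a\le b$, let $E_{a,b}$ be the operator on functions on $\Omega$ that averages over all the lamps in $[a,b]$. The $E_{a,b}$ are commuting orthogonal projections, they are contractions on $\ell^1(\Omega)$, and
\begin{equation}\label{f:P}
(Pf)_z=\tfrac12E_{z-1,z}f_{z-1}+\tfrac12E_{z,z+1}f_{z+1}.
\end{equation}
For $c<b$ and $a+2\le b$ respectively, set
\[
\Delta_{c,b}=E_{c,b-1}-E_{c,b},\qquad
\Pi_{a,b}=(I-E_{a,a+1})\,E_{a+1,b-1}\,(I-E_{b-1,b}).
\]
If $a<z<b$, then $\Pi_{a,b}=(E_{a+1,z}-E_{a,z})\Delta_{z,b}$. Hence, for each fixed $z$, the $\Pi_{a,b}$ with $a<z<b$ are mutually orthogonal projections on $\ell^2(\Omega)$ with sum $I$. Moreover, if $a<z<b$ and $a'\le z\le b'$, then
\begin{equation}\label{f:PiE}
\Pi_{a,b}E_{a',b'}=\begin{cases}\Pi_{a,b}&\text{if $a<a'$ and $b'<b$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $P_{a,b}$ be the transition matrix of simple random walk on $\Z$ killed outside the open interval $(a,b)$, and $\cL_{a,b}=I-P_{a,b}$. The following lemma is a form of the splitting in \cite{DS,BW}, together with the method of images.

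\begin{lemma}\label{l:split}
Let $F$ be a bounded Borel function, $a<z<b$ and $\ell=b-a$.
\begin{enumerate}
\item For every $f\in\ell^2(G)$,
\[
\Pi_{a,b}(F(\cL)f)_z=\sum_{a<y<b}F(\cL_{a,b})(z,y)\,\Pi_{a,b}f_y .
\]
\item If $F(1-\cos\theta)=\sum_nk(n)e^{in\theta}$ with $k$ even and summable, then for $a<y<b$
\[
F(\cL_{a,b})(z,y)=\sum_{n\in\Z}\bigl[k(z-y+2n\ell)-k(z+y-2a+2n\ell)\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto(\Pi_{a,b}f_z)_{a<z<b}$ is an isometry of $\ell^2(G)$ into $\bigoplus_{a,b}\ell^2((a,b);\ell^2(\Omega))$. By \eqref{f:P} and \eqref{f:PiE} it intertwines $P$ with $\bigoplus P_{a,b}$, and part (i) follows.

The eigenfunctions of $\cL_{a,b}$ are $y\mapsto\sin(\pi m(y-a)/\ell)$, $0<m<\ell$, with eigenvalues $1-\cos(\pi m/\ell)$. The kernel in part (ii) acts by extending a function oddly across $a$ and $b$ and convolving with $k$. It therefore multiplies each eigenfunction by the required number.
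\end{proof}

In particular, the $\ell^2$ spectrum of $\cL$ is $[0,2]$, and $F(\cL)$ depends only on the values of $F$ in $(0,2)$.

\subsection{Dyadic decomposition of the multiplier}
From now on $s>1/2$.

\begin{lemma}\label{l:red}
The following hold.
\begin{enumerate}
\item If $\Phi\in H^s$ and $\Phi(0)=0$, then $\int_0^1\|\varphi\,\Phi(r\,\cdot)\|_{H^s}\,\mathrm{d}r/r\lesssim\|\Phi\|_{H^s}$.
\item In proving any of the three estimates of the Introduction, one may assume that $F$ vanishes on $(3/2,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (i), write $\Phi=\Phi_1+\Phi_2$, where $\widehat{\Phi}_1$ is the restriction of $\widehat\Phi$ to $\{|\xi|\le1/r\}$. Fix $0<\delta<\min\{1,s-1/2\}$. On the support of $\varphi$, the function $\Phi_1(r\,\cdot)-\Phi_1(0)$ and each of its derivatives are bounded by a multiple of $\int_{|\xi|\le1/r}r|\xi|\,|\widehat\Phi|\lesssim r^\delta\|\Phi\|_{H^s}$. Both $\|\Phi_2(r\,\cdot)\|_{H^s}$ and $|\Phi_1(0)|=|\Phi_2(0)|$ are $\lesssim r^{s-1/2}\|\Phi\|_{H^s}$. This gives (i).

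As for (ii), the operator $\cL$ is bounded on every $\ell^p$. Subtracting $F(2)\lambda/2$ times a smooth cutoff equal to $1$ on $[0,2]$, we may assume that $F(2)=0$. Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/2,\infty)$. Set $F^\sharp(\lambda)=((1-\chi)F)(2-\lambda)$ on $(0,2)$ and $F^\sharp=0$ on $[2,\infty)$. Multiplication by $(-1)^z$ conjugates $\cL$ to $2-\cL$. So $F(\cL)$ is the sum of $(\chi F)(\cL)$ and of an operator conjugate to $F^\sharp(\cL)$ by this multiplication. Both $\chi F$ and $F^\sharp$ vanish on $(3/2,\infty)$, and $\|F^\sharp\|_{\Hu}\lesssim\|F\|_{\Hi}$ by part (i).
\end{proof}

Suppose then that $F$ vanishes on $(3/2,\infty)$. Fix $\psi\in C_c^\infty(1,3)$ such that $\sum_{j\ge0}\psi(2^j\theta)=1$ for $0<\theta\le2\pi/3$, and define
\[
\mu_j(\theta)=\psi(|\theta|)\,F(1-\cos(2^{-j}\theta)),\qquad
\kappa_j(x)=\frac1{2\pi}\int_\R\mu_j(\theta)e^{ix\theta}\dd\theta .
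\]
Let $F_j(1-\cos\theta)=\mu_j(2^j\theta)$ for $|\theta|\le\pi$. Then $F(\cL)=\sum_{j\ge0}F_j(\cL)$ strongly on $\ell^2(G)$. The maps $\theta\mapsto4^j(1-\cos(2^{-j}\theta))$ are diffeomorphisms on $[1,3]$, with bounds uniform in $j$. Hence
\begin{equation}\label{f:mu}
\sup_j\|\mu_j\|_{H^s}\lesssim\|F\|_{\Hi},\qquad\sum_j\|\mu_j\|_{H^s}\lesssim\|F\|_{\Hu}.
\end{equation}
Since $\mu_j$ is supported in $[-3,3]$, for each $m\ge0$ we have
\begin{equation}\label{f:kappa}
\|(1+x^2)^{s/2}\kappa_j^{(m)}\|_2\lesssim\|\mu_j\|_{H^s}.
\end{equation}
We shall often use the elementary inequality
\begin{equation}\label{f:sample}
\sum_{x\in X}|g(x)|^2\lesssim T\,\|g\|_{H^1}^2,
\end{equation}
valid for every $(2T)^{-1}$-separated set $X\subset\R$. With $T=2^j$, it shows that Lemma~\ref{l:split}~(ii) applies to $F_j$, with $k(n)=T^{-1}\kappa_j(n/T)$. Finally, since $\pi>3$, the formula for the eigenvalues gives
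\begin{equation}\label{f:short}
F_j(\cL_{a,b})=0\quad\text{if }b-a\le2^j .
\end{equation}

\section{Kernel estimates and boundedness on $\ell^1$}\label{s:l1}

\subsection{Elementary operators}
Fix a smooth function $\omega$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Let $\kappa$ be smooth, even and supported in $[-R,R]$, with $\|\kappa\|_{H^4}\le1$. For real $a,b,y,z$ and $\ell=b-a$, set
\[
\cD(a,b,y,z)=\omega(\ell)\sum_{n\in\Z}\bigl[\kappa(z-y+2n\ell)-\kappa(z+y-2a+2n\ell)\bigr].
\]
This is a smooth function, symmetric in $y$ and $z$, which vanishes when $y$ or $z$ belongs to $\{a,b\}$. For integers $a,b,y,z$ put
\[
D(a,b,y,z)=T^{-1}\cD(a/T,b/T,y/T,z/T)\quad\text{if }a\le y,z\le b,
\]
and $D=0$ otherwise. Omitting the variables $y$ and $z$, define
\begin{equation}\label{f:w}
\begin{aligned}
w(a,b)&=D(a-1,b+1)-D(a,b+1)-D(a-1,b)+D(a,b),\\
W(a,b)&=\sum_{b'<b}w(a,b')=D(a-1,b)-D(a,b).
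\end{aligned}
\end{equation}

\begin{definition}
An \emph{elementary operator of type $(T,R)$} is an operator of the form
\[
(Af)_z=\sum_{y}\sum_{a\le b}w(a,b,y,z)\,E_{a,b}f_y,
\]
with $w$ as above.
\end{definition}

\begin{lemma}\label{l:ker}
The following hold, uniformly in $T$, $R$, $\kappa$ and the free variables.
\begin{enumerate}
\item $w(a,b,y,z)=0$ unless $a\le y,z\le b$ and $b-a\le RT$.
\item $|w|\lesssim R^3T^{-3}$, and
\[
\sum_{a,b,z}\Bigl(|w(a+1,b,y,z)-w(a,b,y,z)|+|w(a,b,y+1,z)-w(a,b,y,z)|\Bigr)\lesssim\frac{R^7}{T}.
\]
\item $\sum_{a,b,z}|w(a,b,y,z)|\lesssim R^{5/2}\log(2R)$.
\item If $a\le y$, then $\sum_z(T+|z-y|)\,|W(a,b,y,z)|^2\lesssim R^3\,(T+y-a)^{-2}$.
\item $\sum_z|D(a,b,y,z)|\lesssim R^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with bounds for $\cD$ in the region $a\le y,z\le b$, where we may assume that $\ell\ge1/2$. Set $N=1+R/\ell$, $\kappa^*=\sum_{m\le3}|\kappa^{(m)}|$ and
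\[
\cK=\sum_n\bigl[\kappa^*(z-y+2n\ell)+\kappa^*(z+y-2a+2n\ell)\bigr].
\]
Only the terms with $|n|\le N$ contribute. So every derivative of $\cD$ of order $m\le3$ is $\lesssim N^m\cK$. As $z$ runs over $T^{-1}\Z\cap[a,b]$ and $n$ over $\Z$, each of the two arguments of $\kappa^*$ runs without repetition over a $(2T)^{-1}$-separated set. Such a set has $\lesssim RT$ points in $[-R,R]$. By \eqref{f:sample} and the Cauchy--Schwarz inequality,
\begin{equation}\label{f:K}
\cK\lesssim N,\qquad\sum_z\cK\lesssim R^{1/2}T,\qquad\sum_z\cK^2\lesssim NT .
\end{equation}
The second of these bounds proves (v).

Next we prove (i). The function $D$ vanishes unless $a<y,z<b$, so $w$ vanishes unless $a\le y,z\le b$. In that case
\begin{equation}\label{f:wint}
w=-T^{-3}\int_0^1\!\!\int_0^1(\partial_a\partial_b\cD)\Bigl(\frac{a-t}T,\frac{b+t'}T,\frac yT,\frac zT\Bigr)\dd t\dd t'.
\end{equation}
When $\ell>R$, the function $\cD$ reduces to $\kappa(z-y)-\kappa(z+y-2a)-\kappa(z+y-2b)$, because the remaining arguments have modulus at least $\ell$. Its mixed derivative in $a$ and $b$ then vanishes, which proves (i). Consequently, in the rest of the proof only values $\ell\le4R$ occur, and for these $N\lesssim R/\ell\lesssim R$.

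By \eqref{f:K} and \eqref{f:wint}, $|w|\lesssim R^3T^{-3}$. Likewise, each difference in (ii) is $\lesssim R^4T^{-4}$ if both quadruples lie in the region $a\le y,z\le b$. For fixed $y$ there are $\lesssim(RT)^3$ nonzero terms in the sum, and in $\lesssim(RT)^2$ of them only one quadruple lies in the region. This proves (ii).

In \eqref{f:wint} we have $\ell=(b-a+t+t')/T$, and $\ell\ge1/2$ implies $T\ell\gtrsim T+b-a$. Therefore $\sum_z|w|\lesssim R^{5/2}(T+b-a)^{-2}$. There are $m+1$ intervals of length $m$ containing $y$, and summation over $m\le RT$ gives (iii).

Finally we prove (iv). By (i) we may assume that $y-a\le RT$. We may also assume that $y\le b\le y+RT+1$, since $W$ vanishes for smaller $b$ and does not change for larger $b$. The function $W$ vanishes unless $a\le z\le b$. In that range it is the average over $t\in[0,1]$ of $-T^{-2}\partial_a\cD$, evaluated at $((a-t)/T,b/T,y/T,z/T)$. For each $t$ with $\ell=(b-a+t)/T\ge1/2$, both $T+|z-y|$ and $T+y-a$ are at most $3T\ell$. By \eqref{f:K}, the weighted sum of squares for this $t$ is
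\[
\lesssim T\ell\cdot T^{-4}N^2\cdot NT\lesssim R^3(T\ell)^{-2}\lesssim R^3(T+y-a)^{-2}.
\]
Minkowski's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{p:elem}
Let $A$ be an elementary operator of type $(T,R)$.
\begin{enumerate}
\item $\|A\|_{1\to1}\lesssim R^{5/2}\log(2R)$.
\item $A\delta_{(\eta,y)}$ is supported in the set of the $(\eta',z)$ such that $|z-y|\le RT$ and $\eta'=\eta$ off $[y-RT,y+RT]$.
\item If $g$ and $g'$ are neighbours in $G$, then $\|A\delta_g-A\delta_{g'}\|_1\lesssim R^7/T$.
\end{enumerate}
Moreover, there exist elementary operators $A_{j,R}$ of type $(2^j,R)$ and numbers $0\le\beta_j\lesssim\|\mu_j\|_{H^s}$ such that
\begin{equation}\label{f:dec}
F_j(\cL)=\beta_j\sum_RR^{-s}A_{j,R},
\end{equation}
with convergence in the operator norm on $\ell^2(G)$.
\end{proposition}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{l:ker}~(iii) and~(i). For (iii), let $g=(\eta,y)$ and $g'=(\eta',y+1)$. If $a\le y<b$, then $E_{a,b}\delta_\eta=E_{a,b}\delta_{\eta'}$. Otherwise one of $w(a,b,y,z)$ and $w(a,b,y+1,z)$ is zero. In both cases the term indexed by $(a,b,z)$ contributes at most $|w(a,b,y+1,z)-w(a,b,y,z)|$, and Lemma~\ref{l:ker}~(ii) applies.

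It remains to prove \eqref{f:dec}. The sum of $w(a',b',y,z)$ over $a'>a$ and $b'<b$ telescopes to $D(a,b,y,z)$. So \eqref{f:PiE} gives
\begin{equation}\label{f:PiA}
\Pi_{a,b}(Af)_z=\sum_yD(a,b,y,z)\,\Pi_{a,b}f_y\qquad(a<z<b).
\end{equation}
By Lemma~\ref{l:ker}~(v) and Schur's test, $\|A\|_{2\to2}\lesssim R^{1/2}$.

Take a smooth even dyadic partition of unity $\sum_R\chi_R=1$ on $\R$, with $\chi_1$ supported in $[-1,1]$ and $\chi_R$ in $\{R/4\le|x|\le R\}$ for $R>1$. By \eqref{f:kappa}, $\|\chi_R\kappa_j\|_{H^4}\le\beta_jR^{-s}$, where $\beta_j$ is a fixed multiple of $\|\mu_j\|_{H^s}$. We may assume that $\beta_j\ne0$. Let $A_{j,R}$ be the elementary operator built from $T=2^j$ and $\kappa=\beta_j^{-1}R^s\chi_R\kappa_j$. The series in \eqref{f:dec} converges because $s>1/2$. By \eqref{f:short}, multiplying $F_j(\cL_{a,b})$ by $\omega((b-a)/T)$ does not change it. Now \eqref{f:dec} follows by comparing \eqref{f:PiA} with Lemma~\ref{l:split}.
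\end{proof}

\subsection{The $\ell^1$ estimate}

\begin{theorem}\label{t:l1}
If $s>5/2$, then $\|F(\cL)\|_{1\to1}\lesssim\|F\|_{\Hu}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:red}, Proposition~\ref{p:elem} and \eqref{f:mu}, the norm is bounded by a multiple of $\sum_j\beta_j\sum_RR^{5/2-s}\log(2R)\lesssim\|F\|_{\Hu}$.
\end{proof}

\begin{corollary}\label{c:l1}
Let $s>5/2$ and $1\le p\le\infty$. If $F\in H^s$ is supported in $[-3,3]$, then
\[
\sup_{t>0}\|F(t\cL)\|_{p\to p}\lesssim\|F\|_{H^s}.
\]
The spectrum of $\cL$ on $\ell^p(G)$ is $[0,2]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:red}~(i), the $\Hu$ norm of $\lambda\mapsto F(\lambda)-F(0)e^{-\lambda}$ is $\lesssim\|F\|_{H^s}$. This norm is dilation invariant, and $e^{-t\cL}$ is a contraction on $\ell^1(G)$. So the estimate holds for $p=1$, and then for all $p$ by duality and interpolation. If $\zeta\notin[0,2]$, apply it to a smooth function equal to $(\zeta-\lambda)^{-1}$ on $[0,2]$; this shows that the $\ell^p$ spectrum lies in $[0,2]$. It contains the $\ell^2$ spectrum, again by duality and interpolation.
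\end{proof}

\section{The weak type $(1,1)$ estimate}\label{s:weak}

\subsection{Sums of elementary operators}
The next proposition is the heart of the paper: in passing from $\ell^1$ to weak $\ell^1$ one gains a full power of $R$. We sum over the left endpoint $a$ by the triangle inequality, and treat the sum over the right endpoint $b$ as a martingale transform. The use of logarithmically many heights is adapted from the method of E.~M.~Stein and N.~J.~Weiss \cite{SW} for adding weak type estimates.

\begin{proposition}\label{p:weak}
Fix $R$. For $j$ in a finite set of nonnegative integers, let $A_j$ be elementary of type $(2^j,R)$ and let $f^j$ be finitely supported. Then
\[
\Bigl\|\sum_jA_jf^j\Bigr\|_{1,\infty}\lesssim R^{3/2}\log^3(2R)\sum_j\|f^j\|_1 .
\]
\end{proposition}

\begin{proof}
Fix $\lambda>0$. In the first three steps we consider a single $j$, and write $A$, $f$ and $T$ for $A_j$, $f^j$ and $2^j$.

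\smallskip
\emph{Step 1: rounding.} Let $h=\max\{1,T/R^7\}$, and let $\bar a$ be the least multiple of $h$ such that $\bar a\ge a$. Define $A^\circ$ like $A$, with $w(\bar a,b,\bar y,z)$ in place of $w(a,b,y,z)$. By Lemma~\ref{l:ker}~(ii),
\[
\|A-A^\circ\|_{1\to1}\lesssim(h-1)R^7/T\le1 .
\]
Since $E_{a,b}=E_{c,b}E_{a,c}$ for $a\le c\le b$,
\[
(A^\circ f)_z=\sum_{c,x}\sum_bw(c,b,x,z)\,E_{c,b}u_{c,x},\qquad u_{c,x}=\sum_{a:\,\bar a=c}\ \sum_{y:\,\bar y=x}E_{a,c}f_y .
\]
Here and below, $(c,x)$ runs over the pairs of multiples of $h$ with $0\le x-c\le RT$. Set $\rho_{c,x}=R^{3/2}/(T+x-c)$. We have $\|u_{c,x}\|_1\le h\sum_{\bar y=x}\|f_y\|_1$ and $h\le T$, whence
\begin{equation}\label{f:u}
\sum_{c,x}\|u_{c,x}\|_1\le2RT\,\|f\|_1,\qquad\sum_{c,x}\rho_{c,x}\|u_{c,x}\|_1\lesssim R^{3/2}\log(2R)\,\|f\|_1 .
\end{equation}

\smallskip
\emph{Step 2: martingale transforms.} Let $B=B(x)=x+RT+1$. Summation by parts gives
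\[
\sum_bw(c,b,x,z)E_{c,b}=\sum_{c<b\le B}W(c,b,x,z)\Delta_{c,b}+W(c,B,x,z)E_{c,B}.
\]
The function $W(c,b,x,z)$ vanishes unless $c\le z<b$ and $|z-x|\le RT$. If $\gamma$ is a function on $\Z$ supported in $\{|z-x|\le RT\}$, then
\begin{equation}\label{f:CS}
\sum_z|\gamma(z)|\lesssim\log^{1/2}(2R)\Bigl(\sum_z(T+|z-x|)|\gamma(z)|^2\Bigr)^{1/2}.
\end{equation}
By Lemma~\ref{l:ker}~(iv) and \eqref{f:u}, the terms containing $E_{c,B}$ therefore contribute to $A^\circ f$ a function of $\ell^1$ norm $\lesssim R^{3/2}\log^{3/2}(2R)\|f\|_1$. The rest of $A^\circ f$ is $\sum_{c,x}S_{c,x}u_{c,x}$, where
\[
S_{c,x}u(\eta,z)=\sum_{c<b\le B}W(c,b,x,z)\,\Delta_{c,b}u(\eta).
\]
Suppose that all the functions $\Delta_{c,b}u$, $b>c$, are supported in a set $U\subset\Omega$. Apply \eqref{f:CS} for each $\eta\in U$, then the Cauchy--Schwarz inequality in $\eta$. The $\Delta_{c,b}$ are mutually orthogonal, so Lemma~\ref{l:ker}~(iv) yields
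\begin{equation}\label{f:S}
\|S_{c,x}u\|_1\lesssim\log^{1/2}(2R)\,\rho_{c,x}\,|U|^{1/2}\,\|u\|_2 .
\end{equation}

\smallskip
\emph{Step 3: stopping times.} Fix $(c,x)$ and write $u=u_{c,x}$. An \emph{atom} is a class of configurations that agree off $[c,b]$, for some $b\ge c$. For $\alpha>0$, let $U_\alpha$ be the union of the maximal atoms on which the mean of $|u|$ exceeds $\alpha$. Let $u^\alpha$ be obtained from $u$ by replacing it with its mean on each of these atoms. As usual,
\[
U_{2\alpha}\subseteq U_\alpha,\qquad|U_\alpha|\le\|u\|_1/\alpha,\qquad\|u^\alpha\|_2^2\le q\alpha\|u\|_1,
\]
and every $\Delta_{c,b}(u-u^\alpha)$ is supported in $U_\alpha$. Choose
\[
\alpha_0=\lambda h^2R^{-11},\qquad\alpha_1=\lambda R^2T^2 .
\]
The ratio $\alpha_1/\alpha_0$ is a power of $2$ between $1$ and $R^{27}$. Thus
\[
u=(u-u^{\alpha_1})+\sum_\alpha(u^{2\alpha}-u^\alpha)+u^{\alpha_0},
\]
where the sum has at most $27\log_2R$ terms. We estimate the three parts in turn.

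The function $S_{c,x}(u-u^{\alpha_1})$ is supported in $U_{\alpha_1}\times\{|z-x|\le RT\}$. By \eqref{f:u}, the union of these sets over all $(c,x)$ has at most $6\|f\|_1/\lambda$ points.

By \eqref{f:S} with $U=U_\alpha$, the $\ell^1$ norm of $S_{c,x}(u^{2\alpha}-u^\alpha)$ is $\lesssim\log^{1/2}(2R)\rho_{c,x}\|u\|_1$. By \eqref{f:u}, the sum over $\alpha$, $c$ and $x$ has $\ell^1$ norm $\lesssim R^{3/2}\log^{5/2}(2R)\|f\|_1$.

It remains to consider $v=\sum_{c,x}S_{c,x}u_{c,x}^{\alpha_0}$. Collecting the terms with $b=z+n$, we write $v_z=\sum_{0<n\le3RT}v_{z,n}$. Since $\Delta_{c,b}=\Delta_{z,b}E_{c,z}$ for $c\le z<b$, the function $v_{z,n}$ lies in the range of $\Delta_{z,z+n}$. By Lemma~\ref{l:ker}~(i) and~(ii), $|W(c,z+n,x,z)|\lesssim nR^3T^{-3}$. For fixed $z$ only $\lesssim(RT/h)^2$ pairs $(c,x)$ contribute. Hence
\[
\frac Tn\|v_{z,n}\|_2^2\lesssim\Bigl(\frac{RT}h\Bigr)^2R^7T^{-4}\sum_{c,x}\|\Delta_{c,z+n}u_{c,x}^{\alpha_0}\|_2^2,
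\]
where the sum is restricted to $c\le z$ and $|z-x|\le RT$. Sum first over $n$, using orthogonality, and then over $z$. By \eqref{f:u} we get
\begin{equation}\label{f:v}
\sum_{z,n}\frac Tn\|v_{z,n}\|_2^2\lesssim\Bigl(\frac{RT}h\Bigr)^2R^7T^{-4}\cdot RT\cdot\alpha_0RT\|f\|_1=\lambda\|f\|_1 .
\end{equation}

\smallskip
\emph{Step 4: summation over $j$.} Let $v^j$ be the function $v$ obtained from $A_j$ and $f^j$. For fixed $z$ the ranges of the $\Delta_{z,z+n}$ are mutually orthogonal. Also, $v^j_{z,n}=0$ unless $2^j\ge n/(3R)$, and the sum of $n2^{-j}$ over these $j$ is at most $6R$. By the Cauchy--Schwarz inequality and \eqref{f:v},
\[
\Bigl\|\sum_jv^j\Bigr\|_2^2=\sum_{z,n}\Bigl\|\sum_jv^j_{z,n}\Bigr\|_2^2\le6R\sum_j\sum_{z,n}\frac{2^j}n\|v^j_{z,n}\|_2^2\lesssim R\lambda\sum_j\|f^j\|_1 .
\]
Put $M=\sum_j\|f^j\|_1$. Off a set with at most $6M/\lambda$ points, $\sum_jA_jf^j$ is the sum of $\sum_jv^j$ and of a function of $\ell^1$ norm $\lesssim R^{3/2}\log^3(2R)M$. The proposition follows from Chebyshev's inequality.
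\end{proof}

\subsection{The Calder\'on--Zygmund argument}
We use a family of sets modelled on those of \cite{HS}. For a dyadic interval $I=[n2^i,(n+1)2^i)$, $i\ge0$, let $I^*=[(n-1)2^i,(n+2)2^i]$, and let $\hat I$ be the dyadic parent of $I$. Fix an increasing chain of intervals leading from $I^*$ to $\hat I^*$, one edge being added at a time. A \emph{cell of order $i$} is a set
\[
Q=\{(\eta',y):y\in I,\ \eta'=\eta\text{ off }J\},
\]
where $\eta\in\Omega$ and $J$ belongs to the chain. Let $Q^*$ be defined in the same way, with $[(n-1)2^i,(n+2)2^i)$ in place of $I$, so that $|Q^*|=3|Q|$.

Any two cells are nested or disjoint. Each cell lies in a strictly larger one with at most $q$ times as many points, and each point lies in a cell with $q^3$ points. A cell of order $i$ has diameter $\lesssim2^i$ in the graph distance, since one can reset the lamps in $J$ in a single sweep.

\begin{theorem}\label{t:weak}
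If $s>3/2$, then $\|F(\cL)f\|_{1,\infty}\lesssim\|F\|_{\Hi}\|f\|_1$ for all $f\in\ell^1(G)$.
\end{theorem}

\begin{proof}
Normalise $\|F\|_{\Hi}=1$. By Lemma~\ref{l:red} and Fatou's lemma, it suffices to bound the finite sums $\sum_{j\le j_0}F_j(\cL)$ uniformly, on finitely supported $f$.

Given $\lambda>0$, select the maximal cells $Q$ on which the mean of $|f|$ exceeds $\lambda$. This gives $f=g+\sum_Qb_Q$, where $b_Q$ is supported in $Q$ and has sum zero, and
\[
\|g\|_2^2\lesssim\lambda\|f\|_1,\qquad\sum_Q\|b_Q\|_1\le2\|f\|_1,\qquad\sum_Q|Q^*|\le3\|f\|_1/\lambda .
\]
The finite sums are uniformly bounded on $\ell^2(G)$, which takes care of $g$. By \eqref{f:dec}, the image of $\sum_Qb_Q$ is $\sum_RR^{-s}h_R$, where
\[
h_R=\sum_{j\le j_0}\sum_Q\beta_jA_{j,R}b_Q,\qquad\beta_j\lesssim1 .
\]
Fix $R$, and let $Q$ have order $i$. There are three ranges of $j$.

If $2^jR\le2^i$, then $A_{j,R}b_Q$ is supported in $Q^*$, by Proposition~\ref{p:elem}~(ii).

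If $2^j\ge R^72^i$, then $\|A_{j,R}b_Q\|_1\lesssim R^72^{i-j}\|b_Q\|_1$, by Proposition~\ref{p:elem}~(iii) and the bound on the diameter of $Q$. The sum over these $j$ is $\lesssim\|b_Q\|_1$.

At most $8\log_2R$ values of $j$ remain. Let $f^j$ be the sum of the $\beta_jb_Q$ over the cells $Q$ for which $j$ is one of them. Then $\sum_j\|f^j\|_1\lesssim\log(2R)\|f\|_1$, and Proposition~\ref{p:weak} applies.

Altogether, the restriction of $h_R$ to the complement of $\bigcup Q^*$ has weak $\ell^1$ norm $\lesssim R^{3/2}\log^4(2R)\|f\|_1$. Choose $0<\delta<s-3/2$ and $c>0$ with $c\sum_RR^{-\delta}=1$. At a point where $|\sum_RR^{-s}h_R|>\lambda$, we have $|h_R|>c\lambda R^{s-\delta}$ for some $R$. The number of such points outside $\bigcup Q^*$ is
\[
\lesssim\lambda^{-1}\|f\|_1\sum_RR^{3/2+\delta-s}\log^4(2R)\lesssim\lambda^{-1}\|f\|_1,
\]
as required.
\end{proof}

\section{Boundedness on $\ell^p$}\label{s:lp}

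Let $1<p<\infty$. By Burkholder's inequality \cite{Bu}, in its Hilbert space valued form (see \cite[Chapter~4]{HNVW}), the $L^p$ norm of a martingale is equivalent to that of its square function. Apply it twice, to the filtrations $(E_{z,b})_{b\ge z}$ and $(E_{a,z})_{a\le z}$, both of which tend to $0$ on $\ell^p(\Omega)$. We obtain, for Hilbert space valued $u$ and uniformly in $z$,
\begin{equation}\label{f:Burk}
\|u\|_{\ell^p(\Omega)}\asymp\Bigl\|\Bigl(\sum_{a,b:\,a<z<b}|\Pi_{a,b}u|^2\Bigr)^{1/2}\Bigr\|_{\ell^p(\Omega)} .
\end{equation}

\begin{theorem}\label{t:lp}
If $s>1/2$ and $1<p<\infty$, then $\|F(\cL)\|_{p\to p}\lesssim\|F\|_{\Hi}$.
\end{theorem}

\begin{proof}
By duality and Lemma~\ref{l:red}, we may assume that $p>2$, that $F$ vanishes on $(3/2,\infty)$, and that $\|F\|_{\Hi}=1$.

We first prove an estimate on $\Z$. Let $T=2^j$, $k(n)=T^{-1}\kappa_j(n/T)$ and $\phi(n)=T^{-1}(1+|n|/T)^{-2s}$. Then $\sum\phi\lesssim1$, and $\sum|k|^2/\phi\lesssim1$ by \eqref{f:kappa} and \eqref{f:sample}. For $v$ supported in $(a,b)$ and $a<z<b$, Lemma~\ref{l:split}~(ii) and the Cauchy--Schwarz inequality give
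\[
|F_j(\cL_{a,b})v(z)|^2\lesssim\sum_y\sum_n\bigl[\phi(z-y+2n\ell)+\phi(z+y-2a+2n\ell)\bigr]|v(y)|^2 .
\]
Three of the arguments of $\phi$, namely $z-y$, $z+y-2a$ and $z+y-2b$, have modulus at least $|z-y|$. The others have modulus at least $\ell$ and lie in two progressions of step $2\ell$. Since $\phi$ is even and decreasing in $|n|$, the sum over $n$ is $\lesssim\phi(z-y)+1/\ell$. Consequently, for every $\gamma\ge0$,
\[
\sum_{a<z<b}|F_j(\cL_{a,b})v(z)|^2\gamma(z)\lesssim\sum_y|v(y)|^2M\gamma(y),
\]
where $M$ is the Hardy--Littlewood maximal operator on $\Z$. As $M$ is bounded on $\ell^{(p/2)'}(\Z)$, we deduce that
\[
\Bigl\|\Bigl(\sum_{j,a,b}|F_j(\cL_{a,b})v_{j,a,b}|^2\Bigr)^{1/2}\Bigr\|_{\ell^p(\Z)}\lesssim\Bigl\|\Bigl(\sum_{j,a,b}|v_{j,a,b}|^2\Bigr)^{1/2}\Bigr\|_{\ell^p(\Z)}
\]
whenever each $v_{j,a,b}$ is supported in $(a,b)$.

Given functions $f^j$ on $G$, apply this inequality, for each $\eta$, to $v_{j,a,b}(y)=\Pi_{a,b}f^j_y(\eta)$, $a<y<b$. Take $p$th powers and sum over $\eta$. By Lemma~\ref{l:split}~(i) and \eqref{f:Burk},
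\begin{equation}\label{f:vec}
\Bigl\|\Bigl(\sum_j|F_j(\cL)f^j|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_j|f^j|^2\Bigr)^{1/2}\Bigr\|_p .
\end{equation}

Finally, take a real $\tilde\psi\in C_c^\infty(0,\pi)$ equal to $1$ on $[1,3]$. Define $\Psi_j$, supported in $(0,2)$, by $\Psi_j(1-\cos\theta)=\tilde\psi(2^j\theta)$ for $0\le\theta\le\pi$. The sums $\sum_j\pm\Psi_j$ are bounded in $\mathcal{H}^2_\infty$. By Theorem~\ref{t:weak}, interpolation and duality, the operators $\sum_j\pm\Psi_j(\cL)$ are uniformly bounded on $\ell^p(G)$ and on $\ell^{p'}(G)$. Khintchine's inequality then shows that $f\mapsto(\Psi_j(\cL)f)_j$ is bounded from $\ell^r(G)$ to $\ell^r(G;\ell^2)$ for $r=p,p'$. Since $F(\cL)=\sum_j\Psi_j(\cL)F_j(\cL)\Psi_j(\cL)$, the theorem follows from \eqref{f:vec}.
\end{proof}

\section{Horocyclic products and finitely presented groups}\label{s:DL}

Let $K$ be the group of sequences $(\xi_n)_{n\in\Z}$ in $\Z_q$ that vanish for large $n$. For $m\in\Z$ let $K_m$ be the compact subgroup of those that vanish for $n\ge m$, and normalise Haar measure so that $K_m$ has measure $q^m$. The cosets of the $K_m$ are the vertices of a homogeneous tree.

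Fix $d\ge2$, and let $\Lambda=\{y\in\Z^d:\sum y_i=0\}$. For $b\in\Z^d$ write $K_b=K_{b_1}\times\dots\times K_{b_d}$. The vertices of the \emph{horocyclic product} $\DL_d(q)$ are the cosets of the $K_y$, $y\in\Lambda$. A coset of $K_y$ and a coset of $K_z$ are neighbours if they intersect and $z-y=e_i-e_j$ for some $i\ne j$.

The graph $\DL_2(q)$ is the Cayley graph of the previous sections. L.~Bartholdi, M.~Neuhauser and W.~Woess \cite{BNW} determined the $\ell^2$ spectrum of $\DL_d(q)$. They also showed that it is a Cayley graph of a finitely presented group for all $q$ when $d=3$, and for suitable $q$ when $d\ge4$. These groups have exponential growth. We again write $P$ for the average over neighbours and $\cL=I-P$.

\begin{theorem}\label{t:DL}
Set $s(1)=(3d-1)/2$, and $s(p)=(d-1)|1/p-1/2|$ for $1<p<\infty$. The following hold on $\DL_d(q)$ for $1\le p<\infty$.
\begin{enumerate}
\item If $F$ is a polynomial of degree at most $N$, $N\ge1$, then
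\[
\|F(P)\|_{p\to p}\lesssim N^{s(p)}\sup_{[-1,1]}|F| .
\]
\item If $F$ belongs to the H\"older class $C^s([0,2])$ with $s>s(p)$, then $F(\cL)$ is bounded on $\ell^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E_b$ be the average over the cosets of $K_b$. Then $E_bE_{b'}=E_{\max(b,b')}$, where maxima and inequalities are taken coordinatewise. Each vertex is a set of measure $1$ in $K^d$. So $\ell^p(\DL_d(q))$ is the space of the families $(f_y)_{y\in\Lambda}$ in $\ell^p(\Lambda;L^p(K^d))$ such that $f_y=E_yf_y$, and
\[
(Pf)_z=\frac1{d(d-1)}\sum_{i\ne j}E_zf_{z+e_i-e_j}.
\]
Let $P_b$ be the transition matrix of the walk on $\Lambda$ with steps $e_i-e_j$, killed outside $\{y\le b\}$. We extend the matrices $F(P_b)$ by zero.

To prove (i), normalise $\sup_{[-1,1]}|F|=1$. Each row and each column of $F(P_b)$ then has $\ell^2$ norm at most $1$, and it is supported in $\{|z-y|_\infty\le N\}$, a set with at most $(2N+1)^{d-1}$ points.

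Consider first $p=1$. Expanding $P^n$ as a sum over paths in $\Lambda$, we see that a path contributes $E_b$, where $b$ is the maximum of its points. By inclusion and exclusion,
\[
(F(P)f)_z=\sum_{y,b}\ \sum_{\epsilon\in\{0,1\}^d}(-1)^{|\epsilon|}F(P_{b-\epsilon})(z,y)\,E_bf_y .
\]
The sum over $\epsilon$ vanishes unless $0\le b_i-y_i\le N$ for all $i$. By the Cauchy--Schwarz inequality in $z$,
\[
\|F(P)\|_{1\to1}\le2^d(N+1)^d(2N+1)^{(d-1)/2}.
\]

Next let $2\le p<\infty$; the case $1<p<2$ follows by duality. Set $\Pi_b=\sum_\epsilon(-1)^{|\epsilon|}E_{b+\epsilon}$, a product of $d$ martingale differences. Then $\Pi_bE_z$ equals $\Pi_b$ if $z\le b$, and is $0$ otherwise. Hence
\[
\Pi_b(F(P)f)_z=\sum_yF(P_b)(z,y)\,\Pi_bf_y .
\]
The operator $(v_b)\mapsto(F(P_b)v_b)$ has norm at most $1$ on $\ell^2(\Lambda;\ell^2)$. Its norm on $\ell^\infty(\Lambda;\ell^2)$ is at most $(2N+1)^{(d-1)/2}$, because
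\[
|F(P_b)v_b(z)|^2\le\sum_{|y-z|_\infty\le N}|v_b(y)|^2 .
\]
By interpolation its norm on $\ell^p(\Lambda;\ell^2)$ is $\lesssim N^{s(p)}$. Burkholder's inequality, applied $d$ times, gives $\|u\|_p\asymp\|(\sum_b|\Pi_bu|^2)^{1/2}\|_p$ on $K^d$, and (i) follows.

By Jackson's theorem, a function in $C^s([0,2])$ is the sum of a series of polynomials of degree at most $2^m$ and supremum $O(2^{-ms})$. Thus (ii) follows from (i).
\end{proof}

\section{Sharpness of the thresholds}\label{s:sharp}

We return to the lamplighter group.

\begin{theorem}\label{t:schr}
The following hold for $t\ge1$.
\begin{enumerate}
\item $\|e^{it\cL}\|_{p\to p}\asymp t^{|1/p-1/2|}$ for $1<p<\infty$.
\item The weak type $(1,1)$ norm of $e^{it\cL}$ is $\gtrsim t^{3/2}$, and is $O(t^{3/2+\varepsilon})$ for every $\varepsilon>0$.
\item $\|e^{it\cL}\|_{1\to1}\asymp t^{5/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
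The operators $e^{it\cL}$ and $e^{itP}$ have the same norms. The terms of degree greater than $10t$ in the Taylor series of $e^{itP}$ have total norm at most $1$ on every $\ell^p$. So the upper bounds in (i) and (iii) follow from Theorem~\ref{t:DL}~(i) with $d=2$. The upper bound in (ii) follows from Theorem~\ref{t:weak}. In proving the lower bounds we may assume that $t$ is large, because $e^{itP}$ is unitary.

We have $e^{it\cos\theta}=\sum_nk(n)e^{in\theta}$, where $k(n)=i^nJ_n(t)$ and $J_n$ is the Bessel function. We need two classical facts \cite[Chapter~VIII]{Wa}. First, $|J_n(t)|\le e^{-cn}$ for $n\ge1.1\,t$, with $c>0$. Second, uniformly for $0\le n\le0.95\,t$,
\[
J_n(t)=\sqrt{2/\pi}\,(t^2-n^2)^{-1/4}\cos\bigl(\sqrt{t^2-n^2}-n\arccos(n/t)-\pi/4\bigr)+O(t^{-3/2}).
\]
The derivative of the phase with respect to $n$ is $-\arccos(n/t)$, which stays away from $0$ and $-\pi$. Hence
\begin{equation}\label{f:J}
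|J_n(t)|+|J_{n+1}(t)|\gtrsim t^{-1/2}\qquad(0\le n\le0.94\,t).
\end{equation}

We first prove (i). Let $u$ be the indicator of the configurations that vanish off $[-N,N]$. For $n\le N$, the operator $P^n$ acts on $u\otimes\delta_0$ as the $n$th step of simple random walk in the second variable. Letting $N\to\infty$, we get $\|e^{itP}\|_{p\to p}\ge\|k\|_p\gtrsim t^{1/p-1/2}$. Duality completes the proof of (i).

We now prove (ii) and (iii) together. Let $\Theta=e^{itP}\delta_{(0,0)}$. Expanding the powers of \eqref{f:P} over paths and grouping the paths by their range, we find
\[
\Theta_z=\sum_{a\le b}w(a,b,z)\,E_{a,b}\delta_0 ,
\]
with absolute convergence. Here $w$ is given by \eqref{f:w} with $D(a,b)=e^{itP_{a,b}}(z,0)$ for $a<0,z<b$, and $D=0$ otherwise. Restrict attention to
\begin{equation}\label{f:range}
0.6\,t\le\ell=b-a\le0.7\,t,\qquad-0.05\,t\le a\le0,\qquad0.5\,t\le z\le0.55\,t .
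\end{equation}
Then $a\le0\le z\le b$, and the formula of Lemma~\ref{l:split}~(ii) gives all four values of $D$ in \eqref{f:w}. The terms $k(z)$, $k(z-2a)$ and $k(z-2b)$ of that formula cancel in $w$. Apart from $k(z-2\ell)$, all the other terms have arguments of modulus at least $2\ell\ge1.2\,t$. So, with $m=2\ell-z\in[0.65\,t,0.9\,t]$,
\begin{align*}
w(a,b,z)&=k(m+4)-2k(m+2)+k(m)+O(e^{-ct})\\
&=4i^m\,\frac{(m+2)^2}{t^2}\,J_{m+2}(t)+O(1/t).
\end{align*}
In the last step we used twice the recurrence $J_{n-1}+J_{n+1}=2nJ_n/t$. By \eqref{f:J}, for each $\ell$ in \eqref{f:range} there are $\gtrsim t^2$ pairs $(a,z)$ with $|w(a,a+\ell,z)|\gtrsim t^{-1/2}$.

Call \emph{hull} of $(\eta,z)$ the smallest interval containing $0$, $z$ and every edge where $\eta\ne0$. If the hull is $[a,b]$, then $\Theta(\eta,z)$ equals
\[
Y(a,b,z)=\sum_{a'\le a,\ b'\ge b}q^{a'-b'}w(a',b',z).
\]
For $a\le0\le z\le b$ and $b-a\ge2$, at least $q^{b-a}/4$ points $(\eta,z)$ have hull $[a,b]$. Moreover,
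\[
q^{a-b}w(a,b,z)=Y(a,b,z)-Y(a-1,b,z)-Y(a,b+1,z)+Y(a-1,b+1,z).
\]
For each of the pairs $(a,z)$ found above, one of these four values of $Y$ is therefore $\gtrsim t^{-1/2}q^{-\ell}$ in modulus, and each value occurs for a bounded number of pairs. Thus, for each $\ell$ in \eqref{f:range}, there is a set $X_\ell$ of $\gtrsim t^2q^\ell$ points, with hulls of length between $\ell$ and $\ell+2$, on which $|\Theta|\gtrsim t^{-1/2}q^{-\ell}$.

A single $\ell$ gives $\|\Theta\|_{1,\infty}\gtrsim t^{3/2}$. There are $\gtrsim t$ values of $\ell$, and each point lies in at most three of the sets $X_\ell$, so $\|\Theta\|_1\gtrsim t^{5/2}$. This concludes the proof.
\end{proof}

\begin{corollary}\label{c:main}
For the Laplacian $\cL$ on the Diestel--Leader Cayley graph of $\Z_q\wr\Z$, $q\ge2$, the thresholds defined in the Introduction are $\varsigma_-=1/2$, $\varsigma=3/2$ and $\varsigma_+=5/2$.
\end{corollary}

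\begin{proof}
The upper bounds are Theorems~\ref{t:lp}, \ref{t:weak} and~\ref{t:l1}. For the lower bounds, take $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[0,2]$, and set $F^t(\lambda)=\chi(\lambda)e^{it\lambda}$. Then $F^t(\cL)=e^{it\cL}$, and both $\|F^t\|_{\Hi}$ and $\|F^t\|_{H^s}$ are $\lesssim t^s$ for $t\ge1$ and $s\ge0$. Theorem~\ref{t:schr}~(i), with $p$ close to $1$, gives $\varsigma_-\ge1/2$, and part (ii) gives $\varsigma\ge3/2$. Finally, suppose that the $\ell^1$ estimate holds for some $s$, which we may take greater than $1/2$. The proof of Corollary~\ref{c:l1} then gives $\|e^{it\cL}\|_{1\to1}\lesssim t^s$, so $s\ge5/2$ by part (iii).
\end{proof}

\end{document}
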